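\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Sph{\mathbb{S}^3}
\def\Heis{\mathcal{H}}
\def\tri{\mathcal{T}}
\def\cell{\mathcal{D}}
\def\spine{\mathcal{S}}
\def\gg{\mathfrak{g}}
\def\zz{\mathfrak{z}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Branched Cauchy-Riemann Structures on Punctured Surface Bundles\\ and Other $3$--Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casella showed that every hyperbolic once-punctured torus bundle has an ideal cell decomposition that can be realised in the Cauchy-Riemann (CR) sphere, and so carries a CR structure branched along the edges. We prove the same for every hyperbolic punctured surface bundle, with ramification orders bounded by an absolute constant. For an arbitrary cusped hyperbolic $3$--manifold, we determine exactly which decorated representations in $\PU(2,1)$ arise from such a decomposition. When closed branch curves are allowed, we show that every representation of the fundamental group of a compact oriented $3$--manifold is the holonomy of a branched CR structure with ramification orders at most two.
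\end{abstract}

\section{Introduction}
\label{sec:intro}

A geometric structure on a manifold determines a holonomy representation of its fundamental group, and a basic problem is to decide which representations arise in this way. For complex projective structures on closed surfaces, Gallo, Kapovich and Marden~\cite{GKM} showed that every non-elementary representation occurs once a branch point is allowed. We study this problem for \emph{spherical CR geometry}, which is modelled on the unit sphere $\Sph\subset\CC^2$ with the action of $\PU(2,1)$. Its distinguished curves are the \emph{$\CC$--circles}, cut out by complex lines, and branching takes place along them.

Thurston~\cite{Thurston} built hyperbolic structures by gluing ideal tetrahedra. The same strategy is harder to carry out in $\Sph$, where four points do not span a canonical tetrahedron. Falbel~\cite{Falbel} and Falbel and Wang~\cite{FW} succeeded for particular representations of the figure eight knot and Whitehead link groups. Casella~\cite{Casella} then introduced a new cell, the slab, and proved that every hyperbolic once-punctured torus bundle has an ideal cell decomposition with a \emph{finite geometric realisation}: the cells embed in $\Sph$ together with their ideal vertices, and the edges are arcs of $\CC$--circles. This gives a CR structure branched along the edges. His construction yields one holonomy for each bundle, and its ramification orders are unbounded as the bundle varies. He proposes extending it to general punctured surface bundles, and expresses the hope that branching will give geometric meaning to every representation. Unbranched, and even uniformisable, structures are known on some special families of hyperbolic manifolds~\cite{Schwartz,DF,Acosta,MX}.

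Our first result carries out the extension proposed in~\cite{Casella}. All $3$--manifolds are assumed connected and oriented.

\begin{thm}
\label{thm:bundles}
There is an absolute constant $N_0$ such that every hyperbolic punctured surface bundle has an ideal cell decomposition with a finite geometric realisation in $\Sph$, whose ramification order at each edge is at most $N_0$.
\end{thm}

The geometric part of the proof does not use the fibration. Let $M$ be the interior of a compact $3$--manifold with non-empty boundary. The \emph{cusps} of $\widetilde M$ are the boundary components of the universal cover of that compact manifold. A \emph{decoration} of $\rho:\pi_1M\to\PU(2,1)$ is a $\rho$--equivariant map $\beta$ from the cusps to $\Sph$; it amounts to a choice of fixed point for each peripheral subgroup. Points of $\Sph$ are \emph{collinear} if they lie on one $\CC$--circle. We call $(\rho,\beta)$ \emph{ample} if the image of $\beta$ has at least four points and is not collinear.

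\begin{thm}
\label{thm:ample}
Every ample pair $(\rho,\beta)$ is the holonomy and vertex map of a finite geometric realisation of some ideal cell decomposition of $M$, with ramification orders at most $N_0$. Conversely, if $M$ is hyperbolic of finite volume, then the holonomy and vertex map of any finite geometric realisation form an ample pair.
\end{thm}

For example, every decoration of a Zariski dense representation is ample. So are the pairs constructed in~\cite{Casella}, which can therefore be realised with uniformly bounded ramification. If the branch curves need not be ideal edges, no hypothesis on the representation is required and the optimal ramification order is attained.

\begin{thm}
\label{thm:all}
Let $W$ be a compact $3$--manifold, possibly closed. Every representation $\rho:\pi_1W\to\PU(2,1)$ is the holonomy of a branched CR structure on the interior of $W$ with ramification orders at most two.

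Moreover, if the image of $\rho$ is not unipotent, the developing map can be chosen to agree near the boundary with any given orientation preserving $\rho$--equivariant local diffeomorphism from the preimage of a collar of $\partial W$ to $\Sph$.
\end{thm}

The order two cannot be lowered, since some closed $3$--manifolds have no unbranched CR structure~\cite{Goldman83}.

Two questions are left open. We do not compute $N_0$, and do not know whether it can be taken to be two. We also do not know whether every non-fibred hyperbolic manifold with one or two cusps has an ample pair; those with more cusps do (Remark~\ref{rem:cusps}).

In \S\ref{sec:triangulation} we find an ideal triangulation adapted to an ample pair, and in \S\ref{sec:CR} we construct the cells. They are assembled in \S\ref{sec:cusped} to prove Theorem~\ref{thm:ample}. In \S\ref{sec:bundles} we produce an ample pair on every hyperbolic punctured surface bundle, which gives Theorem~\ref{thm:bundles}. Theorem~\ref{thm:all} is proved by a different method in \S\ref{sec:all}.

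\section{Ideal triangulations adapted to a decoration}
\label{sec:triangulation}

Fix an ample pair $(\rho,\beta)$ and let $P$ be the image of $\beta$. We refer to the points of $P$ as \emph{labels}.

\begin{lem}
\label{lem:triangulation}
There is an ideal triangulation $\tri$ of $M$, with edges of valence at most $20$, such that the four labels of each tetrahedron of $\widetilde\tri$ are distinct and not collinear.
\end{lem}

For infinite $P$, Kalelkar, Schleimer and Segerman~\cite{KSS} constructed triangulations with distinct labels. We need finite $P$ as well; Step 2 below adapts their snakes to that setting.

We work with the dual polyhedra~\cite{Matveev}. A simple polyhedron $\spine\subset M$ is \emph{admissible} if:
\begin{itemize}
\item each complementary region is a ball or a collar of a boundary component;
\item each face has non-empty boundary, and each triple line ends at true vertices;
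\item the regions of $\widetilde M\setminus\widetilde\spine$ are equivariantly labelled by $P$, the cusp regions according to $\beta$, so that the labels on the two sides of any face differ.
\end{itemize}
Consider an arc in a face between regions $x,y$, ending on triple lines whose third regions are $z$ and $z'$. The \emph{lune move}, or $0$--$2$ move, cuts the face along this arc and creates a bigonal face between $z$ and $z'$. It does not change the topology of any other face or of any region. Dually, it inserts two tetrahedra $xyzz'$. It preserves admissibility when $z$ and $z'$ have different labels. All moves are performed equivariantly.

\begin{proof}[Proof of Lemma~\ref{lem:triangulation}]
\textbf{Step 1: an admissible polyhedron.} A combinatorial $(d-1)$--sphere, properly coloured from a set of at least $d+1$ colours, bounds a properly coloured ball in which it is a full subcomplex (cf.~\cite{Izmestiev}). Indeed, cone it to a vertex $o$ of some colour $p$. If a vertex $v$ of the sphere has colour $p$, its link bounds, by induction on $d$, such a ball $B$ avoiding $p$. Replace the star of the edge $ov$ by $(o*B)\cup(v*B)$, for each such $v$.

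Starting with any ideal triangulation, use this to subdivide one lift of each edge, then of each face, then of each tetrahedron, with colours in $P$. Extend equivariantly. The dual $2$--skeleton is admissible.

\textbf{Step 2: removing the balls.} Suppose that a lifted ball region has label $p$. Some cusp region also has label $p$. The regions labelled $p$ have disjoint closures and $\widetilde\spine$ is connected. Hence there is a path $\gamma$ in $\widetilde\spine$ from a ball region $R$ to a cusp region $R'$, both labelled $p$, whose interior misses the closures of all regions labelled $p$. Take its projection to $\spine$ to be generic, and let $\gamma_0$ be its initial segment, up to the next triple line. We argue by lexicographic induction on the numbers of double points and of triple line crossings of the projection.

Suppose that $\gamma_0$ passes through a double point. Let $\gamma(s)=h\gamma(s')$ be the first one, where $s<s'$ and $h\in\pi_1M$. If $\rho(h)p=p$, replace $\gamma$ by $\gamma[0,s]\cup h\gamma[s',1]$. Otherwise push a finger of $R$ along $\gamma$ just past $\gamma(s)$, which is an isotopy of $\spine$, and reroute the strand $h\gamma$ over the finger. That strand now touches $R$, which is allowed because $\rho(h)p\ne p$. In both cases the number of double points drops.

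If there is no double point on $\gamma_0$ and $\gamma_0\neq\gamma$, perform the lune move along $\gamma_0$. The rest of $\gamma$ now starts on $R$ and has one crossing fewer.

Finally, if $\gamma_0=\gamma$ has no double point, join $R$ to $R'$ by a tube along $\gamma$. A ball is thereby absorbed into a collar. The triple lines at the ends of $\gamma$ are cut and rejoined. They are distinct in $\spine$, since their lifts border different numbers of ball regions, so no closed triple line is created. The new polyhedron is admissible. Repeating the process, we obtain an admissible spine.

\textbf{Step 3: making the faces discs.} In a face that is not a disc, choose a non-separating arc. If the third regions at the ends of its lift have the same label, slide one end past a true vertex; this changes the label at that end. The lune move along the arc lowers the total first Betti number of the faces. Eventually the spine is special, hence dual to an ideal triangulation in which each tetrahedron has distinct labels.

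\textbf{Step 4: removing collinear tetrahedra.} If all tetrahedra were collinear then so would be $P$. So if there is a collinear one, there is a collinear tetrahedron $xyzw$ adjacent to a non-collinear tetrahedron $xyzp$. The label of $p$ is off the $\CC$--circle through the other four. The $2$--$3$ move across $xyz$ thus gives three non-collinear tetrahedra with distinct labels. Repeat until no collinear tetrahedron remains.

\textbf{Step 5: bounding the valence.} Suppose that an edge $xy$ has valence $v\ge21$, with surrounding vertices $z_1,\dots,z_v$. Choose $i$ such that the labels of $x,y,z_i$ are not collinear, and $j\in\{i+10,i+11\}$ such that $z_i$ and $z_j$ have different labels. The lune move between $z_i$ and $z_j$ inserts two non-collinear tetrahedra with distinct labels. It splits the edge into two edges of valence at least $11$ and total valence $v+2$, creates an edge of valence two, and adds eight further units of valence. Hence $\sum_e\max\{\operatorname{val}(e)-11,0\}$ changes by at most $-9+8<0$, and the process terminates.
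\end{proof}

\section{CR Geometry}
\label{sec:CR}

We refer to~\cite{Goldman99} for background. Two distinct points of $\Sph$ lie on a unique $\CC$--circle and cut it into two arcs, the \emph{CR edges} between them. We identify $\Sph$ with $\Heis\cup\{\infty\}$, where $\Heis=\CC\times\RR$ is the Heisenberg group,
$$
(z,t)\cdot(z',t')=(z+z',\,t+t'+2\Im(z\overline{z'})).
$$
The stabiliser of $\infty$ is $\Heis\rtimes\CC^*$, with $\lambda(z,t)=(\lambda z,|\lambda|^2t)$. The $\CC$--circles through $\infty$ are the vertical lines. The others are the left translates of the circles $\{|z|=r,\ t=0\}$, and they project bijectively onto circles in $\CC$.

All discs and spheres in this section are semialgebraic. Any finite collection of them can be triangulated together with $\Sph$~\cite[Ch.~9]{BCR}. In particular, each sphere bounds a ball on either side.

\subsection{CR tetrahedra and slabs}

\begin{lem}
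\label{lem:tetrahedron}
Four distinct non-collinear points can be joined in pairs by CR edges which form an embedded complete graph lying on a sphere.
\end{lem}

\begin{proof}
At most one triple is collinear, so we may place at $\infty$ a point belonging to no collinear triple. The other three have distinct projections $a,b,c\in\CC$. Their $\CC$--circles project to circles $C_{ab},C_{bc},C_{ca}$. We claim that one of the eight choices of arcs is a Jordan curve.

Suppose that none of these circles contains all of $a,b,c$. Any two meet in one of these points and in at most one further point, and the further point excludes two choices. So at most six choices are excluded. Now suppose that some of the circles coincide with the circle through $a,b,c$. On each of them choose the arc missing the third point. Any remaining circle meets that circle only at its own two points, and if two circles remain, their second intersection excludes at most one of four choices. This proves the claim.

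Let $\Omega$ be the closed Jordan domain. Take the three corresponding CR edges and the three upward vertical rays. For large $K$ they lie on the boundary of $(\Omega\times[-K,\infty))\cup\{\infty\}$.
\end{proof}

The graph cuts the sphere into four triangles, and we call either complementary ball a \emph{CR tetrahedron}. If a face has collinear vertices, its sides are necessarily the three arcs into which they divide their $\CC$--circle.

\begin{lem}
\label{lem:slab}
Let $a,b,c$ be non-collinear. The $\CC$--circle through $a$ and $b$, together with any CR edges $ac$ and $bc$, lies on a sphere.
\end{lem}

\begin{proof}
Put $a=\infty$. The graph then projects onto a circular arc. Extend this arc to a properly embedded line $\ell\subset\CC$ and take $(\ell\times\RR)\cup\{\infty\}$.
\end{proof}

This graph cuts the sphere into a bigon and two triangles, whose boundaries differ exactly in the side $ab$. We call either complementary ball a \emph{slab}. It is a variant of Casella's cell, with one bigon instead of two.

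\subsection{Pillows}

A \emph{pillow} is a ball bounded by two discs that meet exactly along their common boundary. Pillows let us choose the faces of neighbouring cells independently.

\begin{lem}
\label{lem:pillow}
If $F,F'$ are discs with the same boundary $c$, there are discs $F=F_0,F_1,\dots,F_m=F'$ with boundary $c$ such that $F_{i-1}\cap F_i=c$ for all $i$.

Moreover, the spheres in Lemmas~\ref{lem:tetrahedron} and~\ref{lem:slab} can be chosen so that $m\le m_0$, an absolute constant, whenever $F$ and $F'$ are $\PU(2,1)$--translates of their faces.
\end{lem}

\begin{proof}
Triangulate and work piecewise linearly. As a first step, pass to a parallel copy of $F$ whose interior is in general position with respect to $F'$. The interiors now meet in finitely many circles and open arcs ending on $c$. If there are none, we are done. Otherwise an innermost one cuts off a disc $E\subset F'$ whose interior misses $F$.

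Cut $\Sph$ open along $F$, to get a ball bounded by two copies $F^\pm$ of $F$. The disc $E$ is properly embedded in this ball, with boundary in $F^+$, say, where it bounds a disc $E_0$. Keeping $c$ fixed, push $(F^+\setminus E_0)\cup E$ slightly off $F^+$ and off the ball bounded by $E\cup E_0$. The new disc meets $F$ only in $c$, and meets $F'$ in fewer curves. The first statement follows by induction.

For the second we use Hardt's theorem~\cite[\S9.3]{BCR}: a semialgebraic family of tuples of subsets of $\Sph$ is semialgebraically trivial over each piece of some finite semialgebraic partition of its base. Apply it to the configurations of three or four points together with all their CR edges. Over each piece, choose the spheres for one configuration and transport them by the trivialisation. All the faces and their translates then form a semialgebraic family. By Hardt's theorem again, the triples $(\Sph,F,F')$ fall into finitely many semialgebraic homeomorphism types, and the least $m$ depends only on the type.
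\end{proof}

\section{Branched CR structures on cusped manifolds}
\label{sec:cusped}

\subsection{Finite geometric realisations}

Our definitions follow~\cite[\S5]{Casella}, phrased in terms of developing maps. Put $\xi_N(z,t)=(z^N,t)$. A \emph{branched CR structure} with holonomy $\rho$ is given by a $\rho$--equivariant map $\dev:\widetilde M\to\Sph$ which near each point $x$ has the form $G\circ\xi_N\circ h$. Here $h$ is a topological chart with $h(x)=(0,0)$, $G\in\PU(2,1)$, and $N\ge1$ is the \emph{ramification order} at $x$.

An \emph{ideal cell decomposition} presents $M$ as finitely many polyhedra with their faces paired and their vertices removed. A polyhedron is a ball with a regular cell structure on its boundary, bigons being allowed. A \emph{finite geometric realisation} is a $\rho$--equivariant map $\dev$, defined on $\widetilde M$ and on its ideal vertices, which embeds each closed polyhedron, sends edges to CR edges, and is locally injective along the open faces. Its restriction to the ideal vertices is a decoration.

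\begin{lem}[cf.~\cite{Casella}]
\label{lem:order}
A finite geometric realisation is a branched CR structure, branched only along edges. The ramification order of an edge is at most its valence.
\end{lem}

\begin{proof}
Let $x$ lie on an edge $e$. Normalise so that $\dev(x)=(0,0)$ and $\dev(e)$ lies on the vertical $\CC$--circle through it. Each cell around $e$ is embedded, so near $x$ only points of $e$ map to the $t$--axis. If $U$ is a small round cylinder about the origin, the component $U'$ of $\dev^{-1}(U)$ containing $x$ therefore maps properly to $U$. Thus $U'\setminus e$ is a connected covering of $U$ minus the axis, of degree $N$ at most the valence. Such a covering is isomorphic to $\xi_N$, and the isomorphism extends over $e$.
\end{proof}

\subsection{The construction}

Let $(\rho,\beta)$ be ample and let $\tri$ be given by Lemma~\ref{lem:triangulation}. The group $\pi_1M$ acts freely on the edges, faces and tetrahedra of $\widetilde\tri$. We make the following choices once in each orbit and extend them equivariantly.

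\textbf{Tetrahedra.} To each tetrahedron assign the four triangles that Lemma~\ref{lem:tetrahedron} provides for its labels.

\textbf{Faces.} Each face has now received two triangles $F,F'$ with the same vertices. Their boundaries differ in $j\le3$ sides, and $j=0$ if the vertices are collinear. Change these sides one at a time, using $j$ slabs. By Lemma~\ref{lem:pillow}, chains of pillows connect $F$ to the first slab, each slab to the next, and the last to $F'$; if $j=0$ one chain connects $F$ to $F'$. Replace the face by an abstract stack of cells of these types.

\textbf{Edges.} Each tetrahedron around an edge uses one of two CR edges $\alpha,\alpha'$ for it. Wherever the choice changes, the intervening stack has one free bigon with boundary $\alpha\cup\alpha'$. Pair the two bigons at the ends of each maximal run of tetrahedra using $\alpha'$, and connect them by a chain of bigonal pillows from Lemma~\ref{lem:pillow}.

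\medskip
Call the resulting complex $\cell$. Away from the edges of $\tri$ we have only thickened the faces. Near an edge, the modification is the product of that edge with a modification of its cross section. The stacks blow up the centre of the cross section to a polygonal hole, with one vertex for each run and one side for each free bigon. The pairing closes this hole onto a star-shaped tree, whose edges are then thickened into chains of bigons. The cross section is again a disc, so $\cell$ is an ideal cell decomposition of $M$.

Define $\dev$ equivariantly, skeleton by skeleton. On vertices it is $\beta$, and it maps edges and faces homeomorphically onto the chosen arcs and discs. The boundary of each $3$--cell is then mapped homeomorphically onto a sphere. As in Alexander's construction of branched coverings~\cite{Alexander}, extend the map onto whichever complementary ball makes it orientation preserving. Adjacent cells then lie on opposite sides of their common face, so $\dev$ is a finite geometric realisation.

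An edge of $\cell$ has valence at most $20+20(3+4m_0)+10m_0$. By Lemma~\ref{lem:order}, the first part of Theorem~\ref{thm:ample} holds with $N_0=80+90m_0$.

\subsection{The converse}

Let $M$ be hyperbolic of finite volume, and let $P$ be the set of images of the vertices in a finite geometric realisation.

Suppose that $P$ is collinear. The $1$--skeleton of each polyhedron then embeds in a circle, so each polyhedron has exactly two faces. The dual graph of the decomposition is a circle and $\pi_1M$ is cyclic, a contradiction.

Suppose that $|P|\le3$. Each polyhedron then has two or three vertices. By Euler's formula its faces are bigons, except for two triangles in the latter case. The dual graph of its boundary is thus a circle or a theta graph, and the dual spine of $M$ is simple with no true vertices. However, from a simple spine of a finite volume hyperbolic manifold one obtains a special spine with no more true vertices~\cite[Theorem~2.2.4]{Matveev}, and a special spine has at least one. This completes the proof of Theorem~\ref{thm:ample}. \qed

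\begin{rem}
\label{rem:cusps}
Suppose that a surjection $\phi:\pi_1M\to\ZZ$ kills one peripheral subgroup. Let $\gamma$ act by the Heisenberg translation $(\phi(\gamma),0)$, decorate that cusp by the origin, and decorate the others by $\infty$. This pair is ample. Such a $\phi$ exists whenever $M$ has at least three torus cusps, since then $b_1(M)\ge3$.
\end{rem}

\section{Punctured surface bundles}
\label{sec:bundles}

By Theorem~\ref{thm:ample}, the following result implies Theorem~\ref{thm:bundles}.

\begin{thm}
\label{thm:rep}
Every hyperbolic punctured surface bundle $M$ has an ample pair.
\end{thm}

Let the fibre be a closed surface $\Sigma$ of genus $g$ with $n$ points removed, let $f$ be the monodromy, and let $Y\supset M$ be the mapping torus of $f$ on $\Sigma$. Write $\nu:\pi_1Y\to\ZZ$ for the class of the fibration. The punctures form orbits of lengths $n_1\le\dots\le n_k$, which sweep out knots $K_j\subset Y$ with classes $\tau_j\in\pi_1Y$. Thus $\nu(\tau_j)=n_j$. To decorate a representation that factors through $\pi_1Y$ is to choose a fixed point of each $\tau_j$.

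Let $A$ be the action of $f$ on $H^1(\Sigma;\ZZ)$, and put $D=|\det(1-A)|$. If $D\neq0$, then $H_1(Y)$ is the sum of $\ZZ$ and a group of order $D$.

\subsection{Solvable holonomy}

\begin{lem}
\label{lem:abelian}
There is an ample pair if $D=0$, if $n\ge4$, or if $k=1$ and $nD\ge4$.
\end{lem}

\begin{proof}
If $D=0$ then $b_1(Y)\ge2$ and Remark~\ref{rem:cusps} applies.

If $k=1$ and $nD\ge4$, the group $H_1(Y)/\langle\tau_1\rangle$ has order $nD$. It has two distinct non-trivial characters $\chi_1,\chi_2$ that generate a group of order at least four. Use $\operatorname{diag}(\chi_1,\chi_2)\in\mathrm U(2)$ and the orbit of $(1,1)/\sqrt2$. This orbit is not collinear, because $1,\chi_1,\chi_2$ are linearly independent.

Suppose that $k\ge2$ and $n\ge4$. If $n_k=1$, use the trivial representation with generic labels. Otherwise let $\gamma$ rotate $\Heis$ about the $t$--axis through $2\pi\nu(\gamma)/n_k$. Decorate the $j$th cusp by $(j,0)$ if $n_j=n_k$, and by $(0,j)$ if not. There are at least four labels. Those of the last cusp span a $\CC$--circle that misses the others.
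\end{proof}

From now on $D\ne0$. A character $\chi:\pi_1Y\to\CC^*$ then has finite order on $\pi_1\Sigma$, and $|\chi|^2=r^\nu$ for some $r>0$. The space $H^1(\Sigma;\CC_\chi)$ carries the non-degenerate Hermitian form $q(w)=i\int_\Sigma w\cup\overline w$. We now lift to $\Heis$ the affine representations of Burde and de Rham~\cite{Burde,deRham}.

\begin{lem}
\label{lem:affine}
Suppose that $\chi(\tau_1)\ne1$ and $0\ne w\in H^1(Y;\CC_\chi)$. There is an ample pair in each of the following cases:
\begin{enumerate}
\item[(a)] $r\neq1$ and $r$ is not an eigenvalue of $A$;
\item[(b)] $r=1$ and $k\ge2$;
\item[(c)] $r=1$ and $q(w|_\Sigma)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ act on $\CC$ by $z\mapsto\chi(\gamma)z+w(\gamma)$. This action has no global fixed point, while $\tau_1$ has a unique fixed point. So its image is non-abelian and contains a non-trivial translation.

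The obstruction to lifting the action to $\Heis\rtimes\CC^*$ lies in $H^2(Y;\RR_{|\chi|^2})$. In case (a) this group vanishes by the Wang sequence, as the spectrum of $A$ is invariant under inversion. If $r=1$, the group is $\RR$ and is detected on $\Sigma$, where the obstruction is a non-zero constant times $q(w|_\Sigma)$. So there is a lift in case (c). In case (b) we lift over $Y\setminus K_k$ instead, which has $b_1=1$ and hence $b_2=0$.

If $r\ne1$, the lift of $\tau_1$ fixes a point of $\Heis$. If $r=1$, it translates some vertical line along itself, and we make it fix this line pointwise by multiplying the representation by the vertical translations $(0,c\nu)$ for a suitable $c$. Decorate the first cusp by a fixed point in $\Heis$ and the others by $\infty$. The labels have unbounded projection to $\CC$, so the pair is ample.
\end{proof}

Suppose that $M$ has no ample pair. Then $n\le3$, so $g\ge1$ by hyperbolicity. For an eigenvalue $\zeta$ of $A$, the character $\chi=\zeta^\nu$ has $H^1(Y;\CC_\chi)\neq0$. Case (a), applied to an eigenvalue of largest modulus, shows that all eigenvalues have modulus one. If $k\ge2$ then $n_1=1$ and case (b) applies. Thus $k=1$ and $nD\le3$. If $g=1$ then $A$ is not Anosov, so hyperbolicity forces $n\ge2$ and hence $D=1$. In summary,
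\begin{equation}
\label{eq:remaining}
k=1,\qquad 1\le nD\le3,\qquad D<2^g,\qquad\text{all eigenvalues of $A$ have modulus one.}
\end{equation}

\subsection{Unitary holonomy}

\begin{lem}
\label{lem:unitary}
If $k=1$ and there is an irreducible representation $\rho:\pi_1Y\to\mathrm U(2)$, then $M$ has an ample pair.
\end{lem}

\begin{proof}
Multiply $\rho$ by a scalar character $e^{ic\nu}$ so that $\rho(\tau_1)$ fixes a unit vector. The orbit of this vector is not collinear, by irreducibility. We are done unless it has exactly three points. In that case they sum to zero, and after conjugation the image of $\rho$ is the group $S_3\subset\mathrm O(2)$ of symmetries of an equilateral triangle inscribed in the circle $\Sph\cap\RR^2$. No three points of that circle are collinear. If $\rho(\tau_1)=1$, decorate by a generic point of it. Otherwise, choose peripheral generators $m,l\in\pi_1M$ such that $\rho(m)$ is a reflection and $\rho(l)=1$.

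We deform $\rho$ as a representation of $\pi_1M$ in $\mathrm{PO}(2,1)\cong\PGL(2,\RR)$, the stabiliser of the circle. After a small deformation $m$ still has two fixed points on the circle, and $l$ fixes both, so the decoration deforms as well. If it still takes only three values, the new representation is conjugate to $\rho$ by an element near the identity. It is therefore enough to find small deformations that are not of this kind.

Split the Lie algebra as $\gg=\mathfrak k\oplus\mathfrak p$ with $\mathfrak k=\mathfrak{so}(2)$. If $H^1(M;\mathfrak k)\ne0$, a non-trivial cocycle $z$ gives the deformation $\exp(sz)\rho$. Otherwise $H^*(M;\mathfrak k)=0$, since $H^0(M;\gg)=0$ and $M$ has Euler characteristic zero. For the same reason $H^1(M;\gg)$ and $H^2(M;\gg)$ have the same dimension $d$. The half turn $-I\in\mathrm O(2)$ centralises $\rho$ and acts on both spaces by $-1$.

Present $\pi_1M$ using a spine. Restrict the relator map, in exponential coordinates at $\rho$, to a complement of the $1$--coboundaries, and choose a complement of the $2$--coboundaries in its target. Take both complements invariant under the half turn. The implicit function theorem gives a family of homomorphisms $\rho_x$ of the free group, for small $x\in H^1(M;\gg)$, whose values on the relators are given by an odd map
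$$
\kappa:H^1(M;\gg)\longrightarrow H^2(M;\gg).
$$
This family meets the local conjugation orbit of $\rho$ only at $x=0$.

The restriction $H^2(M;\gg)\to H^2(\partial M;\gg)\cong\RR$ is onto, because $H^3(M,\partial M;\gg)\cong H_0(M;\gg)=0$. Choose $e$ with non-zero restriction. By the Borsuk--Ulam theorem, every small sphere $S^{d-1}\subset H^1(M;\gg)$ contains a point $x$ with $\kappa(x)=se$ for some $s\in\RR$. As in Thurston's dimension count~\cite{Thurston}, the boundary torus accounts for the last equation. The word $[l,m]$ is a product of conjugates of relators and their inverses, so
$$
\rho_x([l,m])=\exp\bigl(s(e'+o(1))\bigr)\qquad\text{as }x\to0,
$$
where $e'\in\gg$ represents, up to sign, the restriction of $e$. Represent $\rho(m)$ by the matrix $J=\operatorname{diag}(1,-1)$. Then $v\mapsto\tr(vJ)$ identifies $H^2(\partial M;\gg)$ with $\RR$, so $\tr(e'J)\ne0$. The words $[l,m]m$ and $m$ are conjugate, and comparing traces gives $s(\tr(e'J)+o(1))=0$. Hence $s=0$, and $\rho_x$ is the required deformation.
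\end{proof}

\subsection{A fixed point count}

We now prove Theorem~\ref{thm:rep}. Assume for a contradiction that $M$ has no ample pair. Then \eqref{eq:remaining} holds, and by Lemma~\ref{lem:unitary} every representation $\pi_1Y\to\SU(2)$ is diagonalisable. Isotope $f$ on the closed surface $\Sigma$ so that it is the identity on a disc containing the base point. There are exactly $D$ characters of $\pi_1\Sigma$ invariant under $f$.

\begin{lem}
\label{lem:definite}
For each invariant character $\psi$, the map $f^*$ on $H^1(\Sigma;\CC_{\psi^2})$ is diagonalisable, its eigenvalues have modulus one, and $q$ is definite on each eigenspace.
\end{lem}

\begin{proof}
Since $f^*$ preserves $q$, it suffices to show that no eigenvector $w$ has $q(w)=0$. By the Wang sequence, such a $w$ extends to a class in $H^1(Y;\CC_\chi)$ for some extension $\chi$ of $\psi^2$. Cases (a) and (c) of Lemma~\ref{lem:affine} force $\chi(\tau_1)=1$, so $\chi$ factors through a group of order $nD\le3$.

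If $\psi^2=1$, then $\chi=\zeta^\nu$ for an eigenvalue $\zeta\neq1$ of $A$ with $\zeta^n=1$. Thus $n\in\{2,3\}$ and the $n$th cyclotomic polynomial divides the characteristic polynomial of $A$. So $n$ divides $D$, contradicting $nD\le3$.

Otherwise $D=3$ and $\chi$ has order three. Let $\omega=e^{2\pi i/3}$. The cocycle equations are defined over $\ZZ[\omega]$, and modulo $1-\omega$ their solution space is the two-dimensional space $\operatorname{Hom}(\pi_1Y,\ZZ/3)$. Hence $\dim H^1(Y;\CC_\chi)\le1$, and after scaling we may take $w$ to have values in $\ZZ[\omega]$. The affine action then has image $\Theta=\Lambda\rtimes\ZZ/3$, where $\Lambda\cong\ZZ[\omega]$.

The Heisenberg extension gives a non-zero class in $H^2(\Theta;\RR)$, whose pull-back to $Y$ vanishes because $q(w)=0$. Put $R=\ZZ[\frac13]$. By transfer, $H^2(\Theta;R)=R$ and $H^3(\Theta;R)=0$, while $H^2(Y;R)\cong H_1(Y;R)=R$. So pull-back to $Y$ vanishes on $H^2(\Theta;R)$, and hence on its quotient $H^2(\Theta;\ZZ/2)$. The surjection $\pi_1Y\to\Theta/2\Lambda\cong A_4\subset\mathrm{SO}(3)$ therefore lifts to $\SU(2)$. The lift is irreducible, a contradiction.
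\end{proof}

Let $G=\SU(2)$, with diagonal torus $T$ and Lie algebra $\gg$. The representations of the complement of the disc form $G^{2g}$, and the boundary holonomy $\mu:G^{2g}\to G$ is invariant under $f$. Away from $\mu^{-1}(1)$, the map $\mu$ is a submersion and $G/\{\pm1\}$ acts freely. For $0<\varepsilon\le\pi$ consider the closed manifold
$$
X_\varepsilon=\{x\in G^{2g}\ |\ \tr\mu(x)=2\cos\varepsilon\}/G.
$$
We compute the Lefschetz number $L(f,X_\varepsilon)$ in two ways.

\textbf{The global count.} This is the fibred case of Casson's formula (cf.~\cite{Frohman}). The equivariant form of the Atiyah--Bott formula~\cite{AB}, stated in~\cite[\S3]{Donaldson}, is
$$
\sum_j s^j\tr\bigl(f^*|H^j(X_\pi;\RR)\bigr)=\frac{\det(1+s^3A)-s^{2g}\det(1+sA)}{(1-s^2)(1-s^4)}.
$$
Letting $s\to-1$ gives $L(f,X_\pi)=\frac12\Delta''(1)$, where $\Delta(s)=s^{-g}\det(1-sA)$. For $0<\varepsilon<\pi$ the number $L(f,X_\varepsilon)$ is independent of $\varepsilon$. As $\varepsilon\to\pi$, the map becomes a fibrewise orientation preserving bundle map of the normal $2$--sphere bundle of $X_\pi$. Thus $L(f,X_\varepsilon)=\Delta''(1)$.

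Write the eigenvalues of $A$ as $e^{\pm i\theta_j}$ and put $a_j=2-2\cos\theta_j>0$. Then $\Delta(s)=\prod_j(s+s^{-1}-2+a_j)$ and $\prod_j a_j=D$. By the inequality of arithmetic and geometric means and \eqref{eq:remaining},
\begin{equation}
\label{eq:global}
L(f,X_\varepsilon)=2D\sum_{j=1}^g\frac1{a_j}\ \ge\ 2gD^{1-1/g}\ >\ gD .
\end{equation}

\textbf{The local count.} As $\varepsilon\to0$, the fixed points accumulate on representations of $\pi_1\Sigma$ that extend to $\pi_1Y$. These are conjugate to $x_0=\psi\oplus\psi^{-1}$ with $\psi$ invariant.

\begin{lem}
\label{lem:local}
For small $\varepsilon$, the fixed points of $f$ in $X_\varepsilon$ near $[x_0]$ have total index $g$ if $\psi^2=1$, and $2g-1$ otherwise.
\end{lem}

\begin{proof}
Let $Z$ be the stabiliser of $x_0$, which is $G$ or $T$ respectively, and let $\zz$ be its Lie algebra. A neighbourhood of $[x_0]$ in $G^{2g}/G$ is the quotient of a slice by $Z$. On the slice, the differential of $\mu$ at $x_0$ has image $\zz^\perp$ and kernel
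$$
H=H^1(\Sigma;\gg_{\Ad x_0})=H^1(\Sigma;\RR)\oplus H^1(\Sigma;\CC_{\psi^2}).
$$
Choose $Z$--equivariant coordinates $(u,\ell)\in H\oplus\zz^\perp$, where $\ell$ is the $\zz^\perp$--component of $\log\mu$. The $\zz$--component is
$$
Q(u)+O(|u|^3+|u||\ell|+|\ell|^2),
$$
where $Q$ is the quadratic map given by the cup product and the Lie bracket~\cite{Goldman84}. In particular $Q(0,w)$ is $q(w)$ times a fixed non-zero diagonal element. The map induced on the slice is $f$ followed by a conjugation by an element at distance $O(|u|+|\ell|)$ from the identity. Since $f$ preserves $\mu$, it has the form
$$
u\mapsto f^*u+O(|u|^2+|\ell|),\qquad \ell\mapsto\ell+O\bigl((|u|+|\ell|)\,|\log\mu|\bigr).
$$
Normalise the norm so that $|\log\mu|=\varepsilon$ on $X_\varepsilon$, and divide $u$ by $\sqrt\varepsilon$ and $\ell$ by $\varepsilon$. The rescaled manifolds and maps converge smoothly on compact sets to
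$$
X_0=\{(u,\ell)\ :\ |Q(u)|^2+|\ell|^2=1\}/Z,\qquad f_0(u,\ell)=(f^*u,\ell).
$$
Here the level set is regular by homogeneity, and $Z/\{\pm1\}$ acts freely on it.

The rescaled fixed points stay bounded. Otherwise, along a sequence we have $|\ell|\le\varepsilon=o(|u|^2)$ before rescaling, and $u/|u|$ tends to a vector $v$ with $Q(v)=0$ and $f^*v=\Ad_zv$ for some $z\in Z$. Conjugate $z$ into $T$. As $1$ is not an eigenvalue of $A$, we get $v=(0,w)$ with $w$ an isotropic eigenvector, contrary to Lemma~\ref{lem:definite}.

The required index is therefore that of $f_0$. By Lemma~\ref{lem:definite}, applied to $\psi$ and to the trivial character, $f^*$ generates a relatively compact group of automorphisms of $H$. So $f_0$ is an isometry for some metric, and its index is the Euler characteristic of its compact fixed set.

If $Z=G$, use $G$ to make $Q(u)$ a given diagonal unit vector, leaving the group $T$. The fixed set is the disjoint union of the projective spaces of those eigenspaces in $H^1(\Sigma;\CC)$ on which $q$ has a given sign. Since $q$ has signature $(g,g)$, its Euler characteristic is $g$. If $Z=T$, the fixed set is the disjoint union of the projective spaces of all the eigenspaces of $f^*\oplus1$ on $H^1(\Sigma;\CC_{\psi^2})\oplus\CC$. Its Euler characteristic is the dimension $(2g-2)+1$.
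\end{proof}

Summing over the classes $[x_0]$, we find that $L(f,X_\varepsilon)$ equals $g$, $2g$ or $3g-1$ according as $D=1$, $2$ or $3$. In each case it is at most $gD$, which contradicts \eqref{eq:global}. This proves Theorem~\ref{thm:rep}, and with it Theorem~\ref{thm:bundles}. \qed

\section{Structures with ramification order two}
\label{sec:all}

To prove Theorem~\ref{thm:all}, we construct the structure outside a ball by immersion theory. We then fill the ball, at first allowing branching of order three along arbitrary curves, and finally trade each such curve for a chain of $\CC$--circles.

\subsection{Chains of $\CC$--circles}

The next lemma is in the spirit of the constructions of universal links in~\cite{HLM}. It uses the \emph{Montesinos move}~\cite{Piergallini}: in a simple threefold branched covering, inserting three half twists between two parallel strands with distinct monodromies alters the covering only over a ball, and leaves the covering manifold unchanged.

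\begin{lem}
\label{lem:chain}
Let $V\subset\Sph$ be a smooth solid torus, and let $p:V'\to V$ be a threefold cyclic covering branched over its core. There is a branched covering $V'\to V$, equal to $p$ near $\partial V'$, that is branched only over $\CC$--circles and has ramification orders at most two.
\end{lem}

\begin{proof}
We may assume that $V\subset\Heis$. Choose a Legendrian knot $c$ isotopic in $V$ to the core, parametrised by the arclength of its projection to $\CC$. Divide it into $n$ arcs of equal length $\delta$. Let $C_j$ be the left translate by $c(j\delta)$ of the $\CC$--circle $\{|z|=2\delta/3,\ t=0\}$.

Translate any $c(j\delta)$ to the origin, rotate, and dilate by $1/\delta$. As $n\to\infty$ the curve $c$ converges to the real axis, uniformly in $j$, and the nearby circles converge to the circles
$$
\{|z-i'|=2/3,\ \ t=-2i'\,\Im z\},\qquad i'\in\ZZ.
$$
Consecutive ones cross twice in projection, once over and once under, and the others have disjoint projections. So for all large $n$, the link $\bigcup_j C_j$ is a closed chain in a thin tube about $c$. It is obtained from two parallel copies of $c$, in the blackboard framing, by inserting $n$ identical clasps.

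Use this framing to write the tube as $D^2\times[0,1]$ with its ends identified. For $m\in\ZZ$ and small $\eta>0$, consider
$$
p_s(w)=w^3-3\eta^2e^{2\pi ims/3}w,\qquad s\in[0,1].
$$
Since $p_1(w)=p_0(e^{2\pi im/3}w)$, these maps define a simple threefold covering of the tube by a solid torus. It is branched over the closed $2$--braid with $m$ half twists. On the boundary it is the cyclic covering with longitudinal monodromy $e^{2\pi im/3}$. Hence, for $m$ in the right class modulo $3$, it extends to a branched covering $V'\to V$ equal to $p$ near the boundary.

The three arcs at each crossing of the braid have distinct monodromies. Regard a crossing as one half twist about the axis that lies in the plane of the diagram and is perpendicular to $c$. A Montesinos move turns it into two half twists of the opposite sign, which is a clasp. Thus for one choice of sign in $m=\pm n$, these moves turn the braid into $\bigcup_jC_j$. It remains to take $n$ large and in the right class modulo $3$.
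\end{proof}

\subsection{Filling an immersed sphere}

Call an immersion $S^2\to\Sph$ \emph{fillable} if it extends to a map of the ball that is an orientation preserving local embedding away from a link in the interior, and is as in the hypothesis of Lemma~\ref{lem:chain} near each component of that link. The following proof uses a three-dimensional form of bubbling (cf.~\cite{GKM}).

\begin{lem}
\label{lem:fill}
Every smooth immersion $S^2\to\Sph$ is fillable.
\end{lem}

\begin{proof}
Identify the complement of a point missed by the immersion with $\RR^3$. A round sphere is filled by one of its two sides, and by Smale's theorem~\cite{Smale} any two immersions $S^2\to\RR^3$ are regularly homotopic. Using a partition of unity, break a regular homotopy into finitely many $C^1$--small steps, each supported in a small disc. In suitable Euclidean coordinates, a step replaces the graph of a function $u$ over a closed round disc $\Omega$ by the graph of a function $u'$ that agrees with $u$ near $\partial\Omega$. It suffices to show that such a step preserves fillability.

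Let $B$ be a filling, lying below the graph of $u$, say. For small $\eta>0$, it contains an embedded copy of the layer between $u-2\eta$ and $u$, away from the link. Let $E$ be the graph of $u-\eta$ over $\Omega$. Slit $B$ along $E$ and insert, one after the other, two copies of $\Sph$ slit along $E$. The result is still a ball with the same boundary, and it has a new branch curve $\partial E$ of order three.

A vertical ray descending from the graph of $u$ now passes through $E$ into a new copy of $\Sph$. So the new filling contains an embedded copy of the whole column below the graph of $u$, over the interior of $\Omega$. Remove from it the region between $\min(u,u')$ and $u$, and attach the region between $\min(u,u')$ and $u'$. This gives a filling of the new immersion.
\end{proof}

\subsection{Arbitrary holonomy}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A representation of $\pi_1W$ extends to the double of $W$, which retracts onto $W$. So it is enough to treat the closed case and the relative statement. We do both at once, with the collar empty in the closed case.

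Equivariant maps $\widetilde W\to\Sph$ are sections of the flat $\Sph$--bundle with holonomy $\rho$. Since the fibre is $2$--connected, the section given on the collar extends to a section $\sigma$ over $W$. Let $\mathcal V$ be the pull-back by $\sigma$ of the vertical tangent bundle. On the collar, the derivative of $\sigma$ is an oriented isomorphism $TW\to\mathcal V$. As $\pi_1\mathrm{SO}(3)=\ZZ/2$ and $\pi_2\mathrm{SO}(3)=0$, the only obstruction to extending it is a class
$$
o\in H^2(W,\partial W;\ZZ/2)\cong H_1(W;\ZZ/2).
$$

\textbf{Representing the obstruction.} We claim that $o$ is represented by a link $L$ such that the holonomy of each component preserves a $\CC$--circle. If the image of $\rho$ is unipotent, then we are in the closed case. The image lies in a contractible group, so the bundle is trivial and $o=0$. We take $L$ empty.

Otherwise we show that such loops span $H_1(W;\ZZ/2)$. If they do not, a non-zero homomorphism $\phi:\pi_1W\to\ZZ/2$ vanishes on all of them. By the classification of elements of $\PU(2,1)$, an element with no invariant $\CC$--circle is unipotent. Thus $\rho(\gamma)$ is unipotent whenever $\phi(\gamma)\neq0$. Fix $\gamma_0$ with $\phi(\gamma_0)\ne0$. For any $\gamma$, the matrix $\Ad\rho(\gamma\gamma_0^j)$ is unipotent for all $j$ of one parity. Its entries are polynomials in $j$, so it is unipotent for $j=0$ as well. Then the image of $\rho$ is unipotent, and this contradiction proves the claim.

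The isomorphism now extends to $\Phi:TW\to\mathcal V$ over $W\setminus L$, and $\Phi$ does not extend over any meridian disc of $L$.

\textbf{The structure near $L$.} Let $U=D^2\times\RR/\ZZ$ be a tube about a component whose holonomy preserves the $\CC$--circle $C$. The holonomy preserves the orientation of $C$, so there is an equivariant immersion $\RR\to C$. Thicken it to an equivariant orientation preserving immersion $\iota:D^2\times\RR\to\Sph$. The maps
$$
(w,s)\mapsto\iota(w^2,s)\qquad\text{and}\qquad(w,s)\mapsto\iota(e^{2\pi is}w^2,s)
$$
are branched CR structures on $U$ with ramification order two along the core. We can homotope $\sigma$ to agree on $U$ with either of them.

On $\partial U$, the derivative of each map differs from $\Phi$ by a map to $\mathrm{GL}^+(3,\RR)$, which is classified up to homotopy by an element of $H^1(\partial U;\ZZ/2)$. This element vanishes on the meridian, because the derivative of $w^2$ makes one full turn and so also fails to extend over the disc. Along the longitude, the two derivatives differ from each other by one full turn. So for one of the two maps the element is zero, and we use that map.

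\textbf{Extension over $W$.} Build $W$ from the collar and the tubes by attaching handles of index at most two, followed by one $3$--handle. The flat bundle is trivial over each handle, and $(\sigma,\Phi)$ is a formal immersion extending the immersion already defined near the attaching region. For a handle of index at most two, the Smale--Hirsch theorem~\cite{Hirsch,EM} deforms such a formal immersion, relative to the attaching region, into an immersion near the core. Apply this to the handles in turn, extending each deformation to $(\sigma,\Phi)$. We obtain a branched CR structure with holonomy $\rho$ on the complement of a ball, branched only along $L$.

A lift of the boundary of that ball develops to an immersed sphere. Fill it by Lemma~\ref{lem:fill} and extend equivariantly. The maps on the two sides of the sphere preserve orientation, so their union is a local homeomorphism along it. Finally, apply Lemma~\ref{lem:chain} to each branch curve of order three.
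\end{proof}

\end{document}
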